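# Channel Diversity versus Degrees of Freedom in the K-User Gaussian Interference Channel with Linear Alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear interference alignment achieves a constant number of degrees of freedom (DoF) per user in the single-antenna $K$-user interference channel, but the scheme of Cadambe and Jafar codes over a number of subchannels that is exponential in $K^2$. Known converse results do not exclude that polynomially many subchannels suffice. In this paper, we show that the exponential requirement cannot be avoided. With $L$ generic subchannels, linear schemes achieve $O(\sqrt{K}+\sqrt{\ln L})$ sum DoF, even with improper signals and symbol extensions of any length. Consequently, the sum DoF are of order $\min\{K,\sqrt{\ln L}\}$ for all $L\ge e^K$, and any fixed per-user DoF value between $0$ and $1/2$ requires $L=e^{\Theta(K^2)}$. The proof replaces the channel by one with suitably chosen phases and separates the phase-independent part of the interference from the remainder. We also bound the DoF of improper signaling on constant channels by $1+\sqrt K/2$, and we give a finite-SNR bound for Gaussian signaling with coded time-sharing.

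## I. Introduction

Cadambe and Jafar [1] showed that linear precoding over many independently fading subchannels approaches $K/2$ sum degrees of freedom (DoF) in the $K$-user interference channel, whereas orthogonal access achieves only one. Their beamforming vectors are monomials in the cross gains, of which there are $K(K-1)$. The number $L$ of subchannels they use, called the *channel diversity*, is therefore exponential in $K^2$. This remains so if one settles for a smaller fraction, such as $K/3$. Schemes with a sum rate linear in $K$ at a finite signal-to-noise ratio (SNR) were given in [2], [3], and they also rely on a very large diversity.

Some alignment is possible on a single constant complex channel. Using improper signals and symbol extensions, Cadambe, Jafar, and Wang [4] achieved $6/5$ DoF with three users and showed that linear schemes cannot do better. For four users, Lameiro and Santamaría [5] placed the corresponding value between $4/3$ and $8/5$.

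Several works have studied how the diversity limits linear schemes. Bresler and Tse [6] solved the three-user case. Sun and Luo [7] obtained a bound of order $\sqrt L$ under the restriction that each user sends a single stream. For any number of streams and $K\geq4$, Li and Özgür [8] proved that the per-user gap to $1/2$ is at least of order $L^{-1/2}$. They improved this to $L^{-1/4}$ as long as $L$ is below the order of $2^{(K-2)(K-3)}$.

However, the bounds in [8] are linear in $K$ and constrain only the approach to $K/2$. They leave open whether, for instance, $K/3$ DoF can be achieved with polynomially many subchannels. We settle this question: every constant per-user DoF value requires a diversity exponential in $K^2$. More generally, the diversity needed for $\Delta$ sum DoF is $e^{\Theta(\Delta^2)}$ throughout the range $20\sqrt K\le\Delta\le cK$, for any fixed $c<1/2$ (Section III).

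In addition, we obtain a bound at finite SNR for Gaussian inputs when interference is treated as noise (TIN) in Section IV, and explicit bounds for constant channels in Section V. Some restriction on the coding scheme is necessary for such results, since structured discrete inputs achieve $K/2$ DoF on almost every constant channel [9].

Our proof resembles the channel enhancement argument of Hellings and Utschick [10]. To show that proper signals are optimal for two users with TIN and coded time-sharing, they observed that the channel phases affect the pseudovariances but not the variances. They then passed to a channel whose phases make the problem tractable. Their choice aligns all phases, and they point out that their argument does not extend to three users. We use this separation and also change the channel, but choose the phases so that the contributions of different links nearly cancel. The change of channel is justified by an algebraic argument of the kind used for MIMO feasibility in [11], [12].

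Two further ideas come from outside communications. The balancing condition in Lemma 2 is a regularized form of the scaling of Kempf and Ness [13]. Combining such a scaling with a norm estimate goes back to Forster [14], and a block version was used for rank bounds in [15].

*Notation:* Logarithms are natural. We write $\bar X$ for the entrywise conjugate, $X^{\mathrm H}$ for the conjugate transpose, $\circ$ for the entrywise product, and $\otimes$ for the Kronecker product. The spectral norm is $\|X\|$, and $\langle X,X'\rangle=\operatorname{tr}(X^{\mathrm H}X')$ has the associated norm $\|X\|_{\mathrm F}$. The semidefinite order is $\preceq$, the all-ones vector is $\mathbf 1$, and $\delta_{\ell\ell'}$ is the Kronecker delta.

## II. System Model and Linear Alignment

We consider $K\ge2$ users and $L\geq1$ subchannels,

$$
y_k(\ell)=\sum_{j=1}^K h_{kj}(\ell)\,x_j(\ell)+\eta_k(\ell),\qquad \ell=1,\dots,L, \tag{1}
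$$

with independent noise $\eta_k(\ell)\sim\mathcal{CN}(0,1)$. The coefficients $h\in\mathbb C^{K\times K\times L}$ are known to all terminals. A strategy may code jointly over $T$ uses of every subchannel, where the extension length $T$ is arbitrary. This covers fast fading ($T=1$), block fading, and constant channels ($L=1$).

### A. Augmented Representation

We call $a\in\mathbb C^{K\times K\times m}$ an *array* with $m$ carriers. Its channel matrices are

$$
H_{kj}(a)=\operatorname{diag}\big(a_{kj}(1),\dots,a_{kj}(m)\big)\otimes I_T\in\mathbb C^{n\times n},\qquad n=mT. \tag{2}
$$

Improper signals are described by stacking each signal vector on its conjugate [16]. The stacked vectors pass through the *augmented array* $\underline h=(h,\bar h)$, which has $m=2L$ carriers. We will also use arrays that are not of this form.

### B. Gaussian Signaling and Time-Sharing

For an array $a$ and $n\times n$ matrices $Q_1,\dots,Q_K\succeq0$, let

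$$
S_k=I+\sum_{j\ne k}H_{kj}Q_jH_{kj}^{\mathrm H},\qquad Y_k=S_k+H_{kk}Q_kH_{kk}^{\mathrm H}, \tag{3}
$$

$$
r_k=\frac1n\ln\frac{\det Y_k}{\det S_k},\qquad p_k=\frac1n\operatorname{tr}Q_k. \tag{4}
$$

Suppose that $a=\underline h$ and that $Q_k$ is the augmented covariance matrix of the zero-mean Gaussian input of user $k$. Then $r_k$ is the TIN rate and $p_k$ is the transmit power, both per complex channel use.

With coded time-sharing, several such strategies are used with weights $\tau_i\geq0$ that sum to one. They may have different extension lengths. The rates are $R_k=\sum_i\tau_ir_k^{(i)}$, and the power constraints are $\sum_i\tau_ip_k^{(i)}\le P_k$.

### C. Linear Alignment

In a linear scheme, user $j$ maps $d_j\geq 0$ real symbols to its input by a matrix $B_j\in\mathbb C^{LT\times d_j}$. Receiver $k$ computes $\Re(G_ky_k)$ with $G_k\in\mathbb C^{d_k\times LT}$. We call $(T,d)$ *feasible* for $h$ if these matrices can be chosen such that

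$$
\Re\big(G_kH_{kk}(h)B_k\big)=I,\qquad \Re\big(G_kH_{kj}(h)B_j\big)=0\quad(j\ne k). \tag{5}
$$

The scheme then achieves $\sum_kd_k/(2LT)$ sum DoF. Complex-linear schemes are included, with each complex stream counted as two real streams.

Let $D(K,L)$ be the supremum of $\sum_kd_k/(2LT)$ over all $(T,d)$ that are feasible on a set of channels of positive Lebesgue measure. There are countably many pairs $(T,d)$. Hence, for almost every channel, no linear scheme exceeds $D(K,L)$.

For a given $m$, let $\mathcal A(T,d)$ be the set of arrays for which there are complex matrices $G_k\in\mathbb C^{d_k\times n}$ and $B_j\in\mathbb C^{n\times d_j}$ with

$$
G_kH_{kk}(a)B_k=I,\qquad G_kH_{kj}(a)B_j=0\quad(j\neq k). \tag{6}
$$

If (5) holds, then $\underline h\in\mathcal A(T,d)$. To see this, use the filters $\frac12[G_k\ \ \bar G_k]$ and stack each $B_j$ on $\bar B_j$.

## III. Main Result

**Theorem 1.** For all $K\ge2$ and $L\ge1$,

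$$
\frac15\min\big\{K,\sqrt{\ln L}\big\}\;\le\; D(K,L)\;\le\;\min\Big\{\frac K2,\;1+4\sqrt{5K+\ln(2L)}\Big\}. \tag{7}
$$

For $L\ge e^K$, the right-hand side is at most $11\min\{K,\sqrt{\ln L}\}$, so the bounds agree up to an absolute constant. The lower bound is a count for the scheme of [1], and the bound $K/2$ is well known. The new part is the second upper bound.

**Corollary 1.** Fix $c\in(0,1/2)$. There is a constant $C_c$ such that, for $20\sqrt K\le\Delta\le cK$, the smallest $L$ with $D(K,L)\ge\Delta$ satisfies

$$
\Delta^2/25\le\ln L\le C_c\,\Delta^2 .
$$

In particular, the diversity needed for $c$ DoF per user is $e^{\Theta(K^2)}$ as $K\to\infty$.

The proofs use one parameter of an array. Let $A_\ell$ be the $K\times K$ matrix with off-diagonal entries $a_{kj}(\ell)$ and zero diagonal, and define

$$
E_{\ell\ell'}=A_\ell\circ\bar A_{\ell'}-\delta_{\ell\ell'}\mathbf 1\mathbf 1^{\mathrm T}, \tag{8}
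$$

$$
\lambda_0=\max_\ell\|E_{\ell\ell}\|,\qquad\lambda_1=\max_{\ell,\ell'}\|E_{\ell\ell'}\|,\qquad
\lambda(a)=\frac{\lambda_0+(m-1)\lambda_1}{m}. \tag{9}
$$

The function $\lambda$ is continuous, and $\lambda_0\le\lambda\le\lambda_1$.

We combine four lemmas, which follow the two proofs below. Lemma 1 lets us move from the given channel to any array we like. Lemma 2 bounds the DoF of an array by $\lambda$, and Lemma 3 provides an array with small $\lambda$. Lemma 4 records the performance of the scheme of [1].

*Proof of Theorem 1.* Let $(T,d)$ be feasible on a set of positive measure, and set $m=2L$. Lemma 3, applied to independent entries that are uniform on the unit circle, gives an array $a^\star$ with $\lambda(a^\star)\le1+4\sqrt{5K+\ln(2L)}$. By Lemma 1, $a^\star$ is a limit of arrays in $\mathcal A(T,d)$. Lemma 2 and the continuity of $\lambda$ yield

$$
\frac1n\sum_kd_k\le\lambda(a^\star). \tag{10}
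$$

Moreover, $\mathcal A(T,d)$ contains an array without zero entries. For this array, (6) implies $d_k+d_j\le n$ for all $k\ne j$. Summing over the pairs gives the bound $K/2$.

For the lower bound, let $x=\min\{K,\sqrt{\log_4L}\}$. If $x<4$, a single active user achieves $1>x/4$. Otherwise, apply Lemma 4 with $\kappa=\lfloor x\rfloor\geq 4x/5$ and $b=1$. Since $L\ge4^{\kappa^2}\ge4^\kappa L_0$, we obtain

$$
D(K,L)\ge(1-4^{-\kappa})\,\kappa/3\ge x/4 .
$$

The claim follows from $4\sqrt{\ln4}<5$. ∎

*Proof of Corollary 1.* If $D(K,L)\ge\Delta$, then (7) gives $\ln(2L)\ge(\Delta-1)^2/16-5K$. With $K\le\Delta^2/400$ and $\Delta\ge28$, this implies $\ln L\ge\Delta^2/25$. Conversely, choose an integer $b\geq1$ with $b/(2b+1)\ge c$, and apply Lemma 4 with $\kappa=\lceil\Delta/c\rceil\le K$ and $L=L_0$. ∎

**Lemma 1.** If $(T,d)$ is feasible on a set of channels of positive measure, then $\mathcal A(T,d)$ is dense in $\mathbb C^{K\times K\times2L}$.

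*Proof.* The equations (6) are polynomial in $(a,G,B)$, so $\mathcal A(T,d)$ is a coordinate projection of a complex algebraic set. By Chevalley's theorem [17], such a projection is a finite union of differences of algebraic sets. It therefore either lies in the zero set of a nonzero polynomial $f$ or contains the complement of a proper algebraic subset.

In the first case, $f(h,\bar h)=0$ on a set of positive measure. But $(h,\bar h)$ arises from $(\Re h,\Im h)$ by an invertible linear substitution. Thus $f(h,\bar h)$ is a nonzero polynomial in these real variables and vanishes only on a null set. The second case must hold, and it implies density. ∎

Lemma 1 takes the place of the channel enhancement in [10]. It compares feasibility instead of rates, and in return it leaves the choice of the new channel completely free.

**Lemma 2.** Let $a$ be an array, and let $g>0$ satisfy $|a_{kk}(\ell)|^2\le g$ for all $k,\ell$. For every $T$, all $Q_1,\dots,Q_K\succeq0$, and every $\mu\in(0,g]$,

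$$
\sum_k(r_k-\mu p_k)\le\lambda(a)\ln\frac g\mu+2\sqrt{gK}. \tag{11}
$$

Moreover, $a\in\mathcal A(T,d)$ implies $\sum_kd_k\le n\lambda(a)$.

The proof is in the appendix, and we describe only its idea here. Split every covariance matrix into $m\times m$ blocks according to the carriers. The diagonal blocks play the role of the variances in [10], as they are unaffected by the channel phases. The off-diagonal blocks contain the pseudocovariances and the correlations between subchannels.

At a maximizer of the left-hand side of (11), the transmitters and the receivers load the diagonal blocks in the same way. The interference caused by these blocks is then at least quadratic in the total load, and only the off-diagonal blocks can cancel it. Their contribution is at most $\lambda$ times the load. Small interference thus forces the load to be at most about $\lambda$.

**Lemma 3.** Suppose that the vectors $(a_{kj}(1),\dots,a_{kj}(m))$, $k\ne j$, are independent and satisfy $|a_{kj}(\ell)|^2\le g$ and $\mathrm E[a_{kj}(\ell)\bar a_{kj}(\ell')]=\delta_{\ell\ell'}$. Then, with probability at least $1-e^{-K}$,

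$$
\lambda(a)\le1+4g\sqrt{5K+\ln m}. \tag{12}
$$

*Proof.* We use the standard net argument [18, Ch. 4]. The assumptions imply $g\ge1$. Each matrix $X=E_{\ell\ell'}+\delta_{\ell\ell'}I$ has zero diagonal and independent zero-mean entries of modulus at most $g$. For fixed unit vectors $u,w$, Hoeffding's inequality gives

$$
\Pr\big[\Re(u^{\mathrm H}Xw)>t\big]\le e^{-t^2/(2g^2)}.
$$

The unit sphere of $\mathbb C^K$ has a $1/4$-net with at most $9^{2K}$ points, and $\|X\|$ is at most twice the maximum of $\Re(u^{\mathrm H}Xw)$ over pairs of net points. Choose $t=2g\sqrt{5K+\ln m}$. The probability that $\|X\|>2t$ for some $(\ell,\ell')$ is at most

$$
m^2\,9^{4K}e^{-10K-2\ln m}\le e^{-K}.
$$

Outside this event, $\lambda\le\lambda_1\le1+2t$. ∎

Only pairs of carriers enter $\lambda$, and each pair involves about $K^2$ independent phases. This is why exponentially many carriers in $K^2$ can be accommodated before $\lambda$ becomes linear in $K$.

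**Lemma 4** (scheme of [1], see also [19]). For integers $2\le\kappa\le K$ and $b\ge1$, there is an integer $L_0\le2^{(b+1)\kappa(\kappa-1)}$ such that, for all $L$,

$$
D(K,L)\ge\frac{L_0}{L}\Big\lfloor\frac L{L_0}\Big\rfloor\frac{b\,\kappa}{2b+1}. \tag{13}
$$

The right-hand side is achieved for almost every channel by a complex-linear scheme with $T=1$.

For completeness, the count is given in the appendix.

Theorem 1 also holds for real channels with real precoders, which is the model of [8], and $\ln(2L)$ can then be replaced by $\ln L$. No augmentation is needed, so $m=L$. Lemma 1 remains valid because a nonzero polynomial cannot vanish on a set of real arrays of positive measure. The construction in Lemma 4 works over the reals without change.

## IV. Finite Signal-to-Noise Ratio

The bound (11) holds for a Lagrangian and does not depend on $T$. It therefore also covers approximate alignment, extension lengths that grow with the SNR, and the averaging of powers in coded time-sharing.

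**Theorem 2.** Let the coefficients $h_{kj}(\ell)$ be independent and circularly symmetric, with $\mathrm E|h_{kj}(\ell)|^2=1$ and $|h_{kj}(\ell)|^2\le g$. With probability at least $1-e^{-K}$, every strategy of Section II-B, under any power constraints, satisfies

$$
\sum_kR_k\le\Big(1+4g\sqrt{5K+\ln(2L)}\Big)\ln(1+gP_\Sigma)+2\sqrt{gK}+1, \tag{14}
$$

where $P_\Sigma=\sum_kP_k$.

*Proof.* By independence and circular symmetry, $\underline h$ satisfies the assumptions of Lemma 3 with $m=2L$. On the event (12), apply (11) with $\mu=g/(1+gP_\Sigma)$ to each time-shared strategy. Average with the weights $\tau_i$ and use $\mu P_\Sigma\le1$. ∎

Uniform phase fading is the case $g=1$. At a fixed power per user, (14) shows that a sum rate linear in $K$ requires $\ln L=\Omega(K^2/\ln^2K)$. If $L$ is polynomial in $K$, the average rate per user is $O(K^{-1/2}\ln K)$.

## V. Explicit Bounds for Constant Channels

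For $L=1$, the new channel can be written down explicitly. A *complex conference matrix* is a $K\times K$ matrix $C$ with zero diagonal, off-diagonal entries of modulus one, and $CC^{\mathrm H}=(K-1)I$.

**Corollary 2.** For every $K\ge2$, we have $D(K,1)\le1+\sqrt K/2$. If a complex conference matrix of order $K$ exists, then

$$
D(K,1)\le\frac{1+\sqrt{K-1}}2. \tag{15}
$$

*Proof.* The derivation of (10) applies to every array $a^\star$ with $m=2$. Let $a^\star_{kj}(2)=1$, and let all $a^\star_{kj}(1)$ have modulus one. Then $E_{11}=E_{22}=-I$ and $E_{12}=\bar E_{21}=A_1$. As $\|A_1\|\geq1$, we obtain $\lambda=(1+\|A_1\|)/2$.

The unnormalized Fourier matrix has norm $\sqrt K$. Removing its diagonal gives a choice with $\|A_1\|\le\sqrt K+1$. The choice $A_1=C$ gives $\|A_1\|=\sqrt{K-1}$. ∎

Paley's construction [20] gives a conference matrix whenever $K-1$ is an odd prime power. The table lists some values of (15), rounded up.

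| $K$ | 4 | 6 | 10 | 26 | 50 | 82 |
|---|---|---|---|---|---|---|
| $K/2$ | 2 | 3 | 5 | 13 | 25 | 41 |
| Bound (15) | 1.367 | 1.619 | 2 | 3 | 4 | 5 |

For four users, this lowers the upper bound of [5] from $8/5$ to $(1+\sqrt3)/2$, which is within $0.033$ of the achievable value $4/3$.

## VI. Discussion and Outlook

The diversity used by the Cadambe–Jafar scheme is necessary for all linear schemes, up to a constant factor in the exponent. For $L\ge e^K$, it is optimal in order to activate about $\min\{K,\sqrt{\ln L}\}$ users and run that scheme among them. Improper signals and symbol extensions change at most the constant factor in this range.

For $\ln L$ much smaller than $K$, Theorem 1 shows that the DoF per user vanish, but it does not determine the order of the sum DoF. In particular, we do not know whether $D(K,L)$ stays bounded when $L$ is fixed and $K$ grows.

A better choice of $a^\star$ cannot answer this question. Since $(x-1)^2+(y-1)^2+xy\ge2/3$ for all real $x,y$, every array with $m\geq2$ satisfies

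$$
\|E_{11}\|_{\mathrm F}^2+\|E_{22}\|_{\mathrm F}^2+\|E_{12}\|_{\mathrm F}^2\ge\tfrac23K^2 .
$$

Hence $\lambda\ge\lambda_1/2\ge\sqrt{2K}/6$, and removing the term $\sqrt K$ would require a stronger estimate than Lemma 2. Other open points are the exact constant in front of $\sqrt{\ln L}$ and the extension to terminals with several antennas.

## Appendix

*Proof of Lemma 2.* Fix $a$ and $T$. For $\mu>0$, let

$$
v(\mu)=\max_{Q_1,\dots,Q_K\succeq0}\ \sum_k\big(\ln\det Y_k-\ln\det S_k-\mu\operatorname{tr}Q_k\big). \tag{16}
$$

Since $S_k\succeq I$, we have

$$
\ln\det Y_k-\ln\det S_k\le\ln\det(I+gQ_k)\le g\operatorname{tr}Q_k .
$$

The first inequality shows that the objective tends to $-\infty$ as $\sum_k\operatorname{tr}Q_k\to\infty$, so the maximum is attained. The second shows that $v(g)=0$.

At a maximizer, define

$$
V_k=\mu Q_k,\qquad W_k=S_k^{-1}-Y_k^{-1},\qquad V=\sum_kV_k,\qquad W=\sum_kW_k,
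$$

and call $\nu=\operatorname{tr}(V)/n$ the load. From $I\preceq S_k\preceq Y_k$ we get $0\preceq W_k\preceq I$. We write $X^{\ell\ell'}$ for the $T\times T$ blocks of an $n\times n$ matrix $X$.

*1) Varying one user.* For Hermitian $X$ and small real $\epsilon$, replace $Q_j$ by $Q_j^{1/2}(I+\epsilon X)Q_j^{1/2}$. This matrix is positive semidefinite for both signs of $\epsilon$, so the derivative of the objective at $\epsilon=0$ vanishes. As $X$ is arbitrary,

$$
\mu Q_j+\sum_{k:\,k\ne j}Q_j^{1/2}H_{kj}^{\mathrm H}W_kH_{kj}Q_j^{1/2}
=Q_j^{1/2}H_{jj}^{\mathrm H}Y_j^{-1}H_{jj}Q_j^{1/2}\preceq I. \tag{17}
$$

The last inequality follows from $Y_j\succeq H_{jj}Q_jH_{jj}^{\mathrm H}$. All terms on the left are positive semidefinite, so $0\preceq V_j\preceq I$. Taking traces in (17), multiplying by $\mu$, and summing over $j$ gives

$$
\Gamma:=\sum_{k,j:\,k\ne j}\operatorname{tr}\big(W_kH_{kj}V_jH_{kj}^{\mathrm H}\big)\le\mu Kn. \tag{18}
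$$

*2) Varying all users together.* Now let $X$ be Hermitian and block diagonal, and replace every $Q_j$ by $e^{\epsilon X}Q_je^{\epsilon X}$. By (2), $X$ commutes with all channel matrices and their adjoints. Therefore $S_k$ becomes $I+e^{\epsilon X}(S_k-I)e^{\epsilon X}$, and the derivative of $\ln\det S_k$ at $\epsilon=0$ is $2\operatorname{tr}(X(I-S_k^{-1}))$. The same formula holds for $Y_k$.

The derivative of the objective is thus $2\operatorname{tr}(X(W-V))$. It vanishes for all such $X$, which gives the balancing condition

$$
W^{\ell\ell}=V^{\ell\ell},\qquad\ell=1,\dots,m. \tag{19}
$$

In particular, $\operatorname{tr}W=\operatorname{tr}V=n\nu$. Since the eigenvalues of $W_k$ and $V_k$ lie in $[0,1]$,

$$
\sum_k\|W_k\|_{\mathrm F}^2\le n\nu,\qquad\sum_k\|V_k\|_{\mathrm F}^2\le n\nu. \tag{20}
$$

*3) Splitting the interference.* The $(\ell,\ell')$ block of $H_{kj}V_jH_{kj}^{\mathrm H}$ is $a_{kj}(\ell)\bar a_{kj}(\ell')V_j^{\ell\ell'}$. By (8),

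$$
\Gamma=\sum_\ell\langle W^{\ell\ell},V^{\ell\ell}\rangle+\Gamma',\qquad
\Gamma'=\sum_{\ell,\ell'}\sum_{k,j}[E_{\ell\ell'}]_{kj}\,\langle W_k^{\ell\ell'},V_j^{\ell\ell'}\rangle, \tag{21}
$$

where the last sum includes $k=j$. By (19) and the Cauchy–Schwarz inequality,

$$
\sum_\ell\langle W^{\ell\ell},V^{\ell\ell}\rangle=\sum_\ell\|V^{\ell\ell}\|_{\mathrm F}^2\ge\frac{(\operatorname{tr}V)^2}{n}=n\nu^2. \tag{22}
$$

For fixed $(\ell,\ell')$, the sum over $k,j$ in $\Gamma'$ is a sesquilinear form with matrix $E_{\ell\ell'}\otimes I_{T^2}$, whose norm is $\|E_{\ell\ell'}\|$. Hence

$$
|\Gamma'|\le\frac12\sum_k\sum_{\ell,\ell'}\|E_{\ell\ell'}\|\Big(\|W_k^{\ell\ell'}\|_{\mathrm F}^2+\|V_k^{\ell\ell'}\|_{\mathrm F}^2\Big). \tag{23}
$$

The blocks of any $X\succeq0$ can be written as $X^{\ell\ell'}=Z_\ell Z_{\ell'}^{\mathrm H}$, so that

$$
\|X^{\ell\ell'}\|_{\mathrm F}^2=\langle Z_\ell^{\mathrm H}Z_\ell,Z_{\ell'}^{\mathrm H}Z_{\ell'}\rangle\le\|X^{\ell\ell}\|_{\mathrm F}\,\|X^{\ell'\ell'}\|_{\mathrm F}.
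$$

Summing over $(\ell,\ell')$ gives $\|X\|_{\mathrm F}^2\le m\sum_\ell\|X^{\ell\ell}\|_{\mathrm F}^2$. It follows that

$$
\sum_{\ell,\ell'}\|E_{\ell\ell'}\|\,\|X^{\ell\ell'}\|_{\mathrm F}^2
\le\lambda_1\|X\|_{\mathrm F}^2-(\lambda_1-\lambda_0)\sum_\ell\|X^{\ell\ell}\|_{\mathrm F}^2
\le\lambda\|X\|_{\mathrm F}^2 .
$$

Applying this to each $W_k$ and $V_k$ in (23) and using (20), we obtain $|\Gamma'|\le\lambda n\nu$. Together with (18), (21), and (22), this gives $\nu^2-\lambda\nu\le\mu K$, and therefore

$$
\nu\le\lambda+\sqrt{\mu K}. \tag{24}
$$

*4) Integrating over $\mu$.* As a finite maximum value of a family of affine functions of $\mu$, the function $v$ is convex on $(0,\infty)$. It is thus absolutely continuous on compact subintervals. For any maximizer at $\mu$, the number $-\sum_k\operatorname{tr}Q_k=-n\nu/\mu$ is a subgradient, so it equals $v'(\mu)$ wherever the derivative exists. With $v(g)=0$ and (24),

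$$
\frac{v(\mu)}n\le\int_\mu^g\frac{\lambda+\sqrt{tK}}{t}\,\mathrm dt\le\lambda\ln\frac g\mu+2\sqrt{gK}.
$$

This proves (11).

*5) Exact alignment.* Suppose that (6) holds, and choose $Q_k=\mu^{-1}B_kB_k^{\mathrm H}$. Then $\mu\sum_kp_k$ does not depend on $\mu$. Consider the proper Gaussian channel with matrices $H_{kj}(a)$, white noise of unit variance, and inputs $\mu^{-1/2}B_js_j$, where the $s_j\sim\mathcal{CN}(0,I)$ are independent. In this channel, $nr_k=I(s_k;y_k)$.

By (6), $G_ky_k=\mu^{-1/2}s_k+G_k\eta_k$, and $G_k$ has full row rank. For $d_k>0$, the data processing inequality gives

$$
nr_k\ge d_k\ln\frac1\mu-\ln\det(G_kG_k^{\mathrm H}),
$$

and $r_k=0$ if $d_k=0$. Insert this into (11), divide by $\ln(1/\mu)$, and let $\mu\to0$. The result is $\sum_kd_k\le n\lambda(a)$. ∎

*Proof of Lemma 4.* Activate $\kappa$ users. They have $N=\kappa(\kappa-1)$ cross gains. Let $s=bN$. The numbers of monomials in these gains of degree exactly $s$ and exactly $s+1$ are

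$$
q=\binom{N+s-1}{s},\qquad q'=\binom{N+s}{s+1}=q\,\frac{N+s}{s+1}.
$$

Set $L_0=q+q'\le2^{N+s}$. On $L_0$ subchannels, each active user sends $q$ complex streams. Its beamforming vectors are the monomials of degree $s$, evaluated on these subchannels.

At receiver $k$, all interference lies in the span of the evaluated monomials of degree $s+1$. The desired streams arrive along the monomials of degree $s$ multiplied by $h_{kk}$. Together, these are $L_0$ distinct monomials and hence linearly independent functions. The determinant of their evaluation matrix on $L_0$ points is therefore a nonzero polynomial in the channel coefficients.

For almost every channel, all receivers can thus remove the interference and recover their streams. The sum DoF on these subchannels are

$$
\frac{\kappa q}{q+q'}=\kappa\,\frac{bN+1}{(2b+1)N+1}\ge\frac{b\,\kappa}{2b+1}.
$$

Repeating the scheme on $\lfloor L/L_0\rfloor$ disjoint groups of subchannels gives (13). ∎
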